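\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ping-pong in Hilbert space and property (T)]{Ping-pong in Hilbert space and property (T) for oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A25; Secondary 20B27, 22D55}

\begin{abstract}
We give a short, self-contained proof of the theorem of Evans and Tsankov that a non-archimedean, Roelcke precompact Polish group has property (T), and that the intersection of its open subgroups of finite index has a finite Kazhdan set. A Hilbert space form of Neumann's separation lemma produces two elements which play ping-pong with four orthogonal subspaces in every unitary representation of this subgroup without invariant vectors. No classification of representations, model theory or spectral theory is used. The same two elements give the free actions of Evans and Tsankov.
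\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Call a topological group \emph{non-archimedean} when its open subgroups form a base at the identity. Such a group $G$ is \emph{Roelcke precompact} when the set of double cosets $U\backslash G/V$ is finite for all open subgroups $U,V$. The main examples are the closed oligomorphic permutation groups of countable degree, in other words the automorphism groups of countable $\omega$-categorical structures. Write $G^\circ$ for the intersection of all open subgroups of $G$ of finite index.

The purpose of this note is to give an elementary proof of the following theorem of Evans and Tsankov \cite[Theorem~1.1]{ET}. Kazhdan pairs are recalled in Definition~\ref{d:T}.

\begin{theorem}\label{t:T}
Let $G$ be a non-archimedean, Roelcke precompact Polish group. Then both $G$ and $G^\circ$ have property (T), and $G^\circ$ has a finite Kazhdan set. More precisely, there are $a,b\in G^\circ$ and a compact set $K\subseteq G$ such that $(\{a,b\},\sqrt{2-\sqrt3})$ is a Kazhdan pair for $G^\circ$ and $(K\cup\{a,b\},1/3)$ is a Kazhdan pair for $G$.
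\end{theorem}

Two proofs are known to us. The one in \cite{ET} follows a strategy of Bekka \cite{Bekka}. It uses Tsankov's classification of unitary representations \cite{Tsankov} to reduce to the spaces $\ell^2(G/H)$, builds a free group acting freely on the infinite coset spaces, and applies Kesten's computation of the spectral radius \cite{Kesten}. Ibarluc\'ia \cite{Ibarlucia} removed the classification and extended the result to all Roelcke precompact Polish groups; see also \cite{LeMaitre}. His proof uses metric imaginaries, local stability theory, and a system of independent models indexed by certain ``intervals'' of the free group. It shows that representations restrict to multiples of the regular representation of that group, whose spectral gap gives the conclusion.

The proof below treats only the non-archimedean case, and needs none of these tools. A matrix coefficient between vectors with open stabilizers takes finitely many values. Together with weak compactness, this allows us to move finite sets of vectors into orthogonal position (Section~\ref{s:neumann}). A single recursion then gives $f_0,\dots,f_3\in G^\circ$ such that every representation of $G^\circ$ without invariant vectors has an orthogonal decomposition
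\[
\Hs=E_0\oplus E_1\oplus E_2\oplus E_3\qquad\text{with}\qquad f_iE_i^\perp\subseteq E_i .
\]
No vector can be almost invariant under both $a=f_0f_1$ and $b=f_2f_3$, by the triangle inequality (Sections~\ref{s:construction} and~\ref{s:T}). Freeness plays no part in this argument. It does, however, follow in a few lines, so we also recover \cite[Theorem~1.3]{ET}.

\begin{theorem}\label{t:free}
If $G^\circ\neq1$ in Theorem~\ref{t:T}, then $a,b$ can be chosen to generate a free group of rank two which acts freely on $G/H$ for every open subgroup $H\leq G$ of infinite index.
\end{theorem}

Several ideas are borrowed. Building group elements by repeated use of Neumann's Lemma is the method of \cite{ET}. Transferring independence to a decomposition of an arbitrary representation into orthogonal levels is due to Ibarluc\'ia \cite{Ibarlucia}. The finiteness of the set of values of a matrix coefficient underlies \cite{Tsankov} and is developed by Chevalier and Hrushovski \cite{CH}. Related orthogonality relations are deduced from the classification in \cite[Proposition~3.2]{JT}. The minimal norm argument in Lemma~\ref{l:neumann} is an easy case of the Jacobs--de Leeuw--Glicksberg decomposition \cite{dLG}, and norm estimates from ping-pong are classical, as in \cite{Powers}. The facts about $G^\circ$ at the end of Section~\ref{s:neumann} are essentially \cite[Lemmas~2.8 and~2.9]{ET}; we prove them directly. What is new is the construction of the four subspaces, which replaces both the classification and the analysis of the free group.

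\subsection*{Notation}
From now on $G$ is a non-archimedean, Roelcke precompact Polish group. A \emph{representation} is a strongly continuous unitary representation on a Hilbert space $\Hs$, and we write $g\xi$ for the action. For closed subspaces $E\subseteq E'$ we put $E'\ominus E=E'\cap E^\perp$.

\subsection{Background}
Open subgroups of $G$ are again non-archimedean, Roelcke precompact and Polish. Only finitely many subgroups contain a given open subgroup $U$, since each is a union of double cosets of $U$. We shall use two standard facts.

\begin{enumerate}
\item[(A)] If $U\leq G$ and $\norm{u\xi-\xi}\leq\eps$ for all $u\in U$, then there is a $U$-invariant vector within $\eps$ of $\xi$. Indeed, take the point of least norm in the closed convex hull of $U\xi$.
\item[(B)] Suppose that, for every open subgroup $U$, a set $S\subseteq G$ is covered by finitely many left cosets of $U$ and also by finitely many right cosets of $U$. Then $\overline S$ is compact. Indeed, $S$ is totally bounded in the two-sided uniformity, in which every Polish group is complete \cite[Section~2.2]{Gao}.
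\end{enumerate}

A vector is \emph{smooth} if its stabilizer is open. By (A), the smooth vectors are dense in every representation of $G$.

\section{Finite orbits and Neumann's Lemma in Hilbert space}\label{s:neumann}

\begin{definition}
Given a representation $\Hs$ of $G$ and an open subgroup $V$, let $\Hs_V$ be the closure of the subspace of vectors with finite $V$-orbit.
\end{definition}

A vector with finite $V$-orbit is smooth, as closed subgroups of finite index in $V$ are open. Clearly $g\Hs_V=\Hs_{gVg^{-1}}$, and $\Hs_V\subseteq\Hs_W$ when $W\leq V$. The formation of $\Hs_V$ commutes with finite direct sums.

Neumann's Lemma says that a group acting without finite orbits can move any finite set off any other. Here is its linear analogue.

\begin{lemma}\label{l:neumann}
Let $V\leq G$ be open, and let $X,Y$ be finite sets of smooth vectors with $X\perp\Hs_V$. Then $vX\perp Y$ for some $v\in V$.
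\end{lemma}

\begin{proof}
We may assume that $X=\{\xi\}$: otherwise list the elements of $X$ as the coordinates of one vector in a finite direct sum of copies of $\Hs$, and put a copy of $Y$ in each summand. If $\eta$ is smooth, the function $g\mapsto\ip{g\xi}{\eta}$ is constant on the double cosets of the stabilizers of $\eta$ and $\xi$, so it takes finitely many values. It is therefore enough to show that $0$ belongs to the weak closure $\Omega$ of $V\xi$.

Inner products of elements of $V\xi$ lie in the finite set $\{\ip{g\xi}{\xi}:g\in G\}$. Taking weak limits in one variable at a time, we see that the same holds for elements of $\Omega$. So only finitely many norms and distances occur in $\Omega$. Let $\Omega_0$ be the set of elements of $\Omega$ of least norm. It is the intersection of $\Omega$ with a closed ball, so it is weakly compact. It also lies on a sphere, where the weak and norm topologies agree. Thus $\Omega_0$ is compact and discrete in norm, and hence finite. As it is $V$-invariant, $\Omega_0\subseteq\Hs_V$. But $\Omega\perp\Hs_V$, so $\Omega_0=\{0\}$.
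\end{proof}

Since there are only finitely many double cosets, one element can be made to work for all vectors in all representations.

\begin{lemma}\label{l:step}
Let $A\leq G$ be open, let $f\in G$, and let $W$ be an open subgroup of $V=A\cap fAf^{-1}$. Then there is $h\in fA$ such that, in every representation,
\begin{equation}\label{e:step}
h^{\pm1}(\Hs_W\ominus\Hs_V)\perp\Hs_W .
\end{equation}
\end{lemma}

\begin{proof}
We first find $h\in fA$ such that, in every representation,
\begin{equation}\label{e:onesided}
h(\Hs_W\ominus\Hs_A)\perp\Hs_W .
\end{equation}
The coset $fA$ is a finite union of double cosets $Wh_jW$. Suppose that each $h_j$ violates \eqref{e:onesided} in some representation. Taking a direct sum, we may assume that they all do so in the same one. The projection onto $\Hs_A^\perp$ commutes with $W$, so vectors with finite $W$-orbit are dense in $\Hs_W\ominus\Hs_A$. Hence there are vectors $\xi_j,\eta_j$ with finite $W$-orbits such that $\xi_j\perp\Hs_A$ and $\ip{h_j\xi_j}{\eta_j}\neq0$. Put $X=\bigcup_jW\xi_j$ and $Y=\bigcup_jW\eta_j$. Lemma~\ref{l:neumann}, applied to $A$, $X$ and $f^{-1}Y$, gives $g\in fA$ with $gX\perp Y$. As $X$ and $Y$ are $W$-invariant, the same is true of every element of $WgW$. One of these is some $h_j$, a contradiction.

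Since $\Hs_A\subseteq\Hs_V$, \eqref{e:onesided} gives \eqref{e:step} for $h$. Now let $\eta\in\Hs_W\ominus\Hs_V$. Then $\eta$ is orthogonal to $h(\Hs_W\ominus\Hs_A)$ by \eqref{e:onesided}, and also to $h\Hs_A=\Hs_{fAf^{-1}}\subseteq\Hs_V$. So $\eta\perp h\Hs_W$, which is \eqref{e:step} for $h^{-1}$.
\end{proof}

The rest of this section serves only to pass between $G$ and its closed normal subgroup $G^\circ$. It can be skipped if $G=G^\circ$.

\begin{lemma}\label{l:compact}
There is a compact set $K\subseteq G$ with $G=KG^\circ$.
\end{lemma}

\begin{proof}
Let $\Ns$ be the family of open normal subgroups of finite index. It is closed under finite intersections, and $\bigcap\Ns=G^\circ$. Call $X\subseteq G$ \emph{full} if $XN=G$ for all $N\in\Ns$.

\smallskip\noindent\emph{Claim.} If $X$ is full and $U$ is an open subgroup, then there is a finite $T\subseteq X$ such that $TU$ and $UT$ are full.

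There are only finitely many groups $UN$ with $N\in\Ns$, so some $N_0\in\Ns$ is contained in all of them. Choose a finite $T\subseteq X$ with $TN_0=G$. Then $TUN\supseteq TN_0=G$ and $NUT\supseteq N_0T=G$ for all $N\in\Ns$, which proves the claim.
\smallskip

We define full sets $G=X_0\supseteq X_1\supseteq\cdots$, each a finite union of cosets of an open subgroup. Given $X_n$, choose an open subgroup $U_n$ with $U_nX_nU_n=X_n$, taking these small enough to form a decreasing base at the identity. Let $T_n\subseteq X_n$ be given by the claim for $U_n$. Put $X_{n+1}=T_nU_n$ for even $n$, and $X_{n+1}=U_nT_n$ for odd $n$.

All but finitely many points of $\bigcup_mT_m$ lie in any given $X_n$, so its closure $K$ is compact by (B). Each $N\in\Ns$ contains some $U_n$, and then $KN\supseteq T_nU_nN=G$. So $K$ meets $gN$ for all $g\in G$ and $N\in\Ns$. By compactness, it meets $gG^\circ$.
\end{proof}

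\begin{corollary}\label{c:circ}
The group $G^\circ$ is Roelcke precompact and has no proper open subgroup of finite index.
\end{corollary}

\begin{proof}
Let $U\leq G$ be open and write $G=UTU$ with $T$ finite. By Lemma~\ref{l:compact} for $U$, we have $U=U^\circ C$ with $C$ compact. Then $G=U^\circ CTU$, and $CT$ meets only finitely many left cosets of $U$. So $U^\circ$ has finitely many orbits on $G/U$. As $U^\circ\leq U\cap G^\circ$, the group $U\cap G^\circ$ has finitely many orbits on $G^\circ/(U\cap G^\circ)$. This proves the first assertion.

The subgroup $D=(G^\circ)^\circ$ is closed and normal in $G$, and two applications of Lemma~\ref{l:compact} give $G=K'D$ with $K'$ compact. For every open $U\leq G$, the open subgroup $DU$ therefore has finite index, and so contains $G^\circ$. Hence $G^\circ\subseteq\bigcap_UDU=D$.
\end{proof}

\section{Constructing the generators}\label{s:construction}

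All congruences below are modulo $4$.

\begin{theorem}\label{t:levels}
There are $f_0,f_1,f_2,f_3\in G$ and open subgroups $G=V_0\geq V_1\geq\cdots$, forming a base at the identity, with the following property. In every representation of $G$, put $\Hs_m=\Hs_{V_m}$ and $L_m=\Hs_{m+1}\ominus\Hs_m$. Then
\begin{equation}\label{e:levels}
f_i^{\pm1}L_m\perp\Hs_{m+1}\qquad\text{whenever }m\not\equiv i .
\end{equation}
\end{theorem}

\begin{proof}
Fix a complete compatible metric on $G$. We choose elements $h_n$ and open subgroups $A_n$, and set
\[
V_{n+1}=A_n\cap h_nA_nh_n^{-1}.
\]
For $n<0$, let $h_n=1$ and $A_n=G$. For $n\geq0$, apply Lemma~\ref{l:step} to the coset $h_{n-4}A_{n-4}$, with $V=V_{n-3}$ and $W=V_n$. This gives $h_n\in h_{n-4}A_{n-4}$ such that, in every representation,
\begin{equation}\label{e:stage}
h_n^{\pm1}(\Hs_n\ominus\Hs_{n-3})\perp\Hs_n .
\end{equation}
Then choose an open $A_n\leq V_n$ such that $h_nA_n$ has diameter at most $2^{-n}$. In particular $V_{n+1}\leq V_n$, so the recursion can continue.

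We have $h_nA_n\subseteq h_{n-4}A_{n-4}$. So for each $i$, the closed sets $h_nA_n$ with $n\equiv i$ shrink to a point $f_i$. These sets are the cosets $f_iA_n$, so the $A_n$, and hence the $V_n$, form a base at the identity.

If $n\geq0$ and $n\equiv i$, then $f_i\in h_nV_n$. As $V_n$ preserves both $\Hs_n$ and $\Hs_{n-3}$, the relation \eqref{e:stage} holds with $f_i$ in place of $h_n$. Given $m\not\equiv i$, take $n\equiv i$ with $n-3\leq m<n$. Then $L_m\subseteq\Hs_n\ominus\Hs_{n-3}$ and $\Hs_{m+1}\subseteq\Hs_n$, and \eqref{e:levels} follows.
\end{proof}

By Corollary~\ref{c:circ}, the theorem applies to $G^\circ$. \emph{For the rest of the paper, $f_i$ and $V_m$ are those obtained for $G^\circ$}, and
\[
a=f_0f_1,\qquad b=f_2f_3 .
\]
We can now deduce Theorem~\ref{t:free}, which is not needed in Section~\ref{s:T}.

\begin{proof}[Proof of Theorem~\ref{t:free}]
Let $H\leq G$ be open of infinite index; such a subgroup exists because $G^\circ\neq1$. It suffices to show that no non-trivial cyclically reduced word in $a,b$ fixes a point of $Z=G/H$.

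For $z\in Z$ we have $Z=KG^\circ z$ with $K$ compact, so $G^\circ z$ is infinite. Let $\ell(z)$ be the largest $m$ for which $V_mz$ is infinite. In the representation $\ell^2(Z)$, a vector with finite $V_m$-orbit vanishes on every infinite $V_m$-orbit in $Z$. Thus $\delta_z\in L_{\ell(z)}$, and \eqref{e:levels} gives
\[
\ell(f_i^{\pm1}z)>\ell(z)\qquad\text{whenever }\ell(z)\not\equiv i .
\]
Expand a non-trivial cyclically reduced word in $a,b$ in the letters $f_i^{\pm1}$. Cyclically adjacent letters then have different indices. A fixed point of the word gives a closed path in $Z$ labelled by these letters. Take a point $z$ of this path with $\ell(z)$ maximal. One of the two edges at $z$ has index $i\not\equiv\ell(z)$, and $\ell$ is larger at its other end. This is a contradiction.
\end{proof}

\section{Property (T)}\label{s:T}

\begin{definition}\label{d:T}
Let $Q$ be a subset of a topological group and let $\eps>0$. Then $(Q,\eps)$ is a \emph{Kazhdan pair}, and $Q$ is a \emph{Kazhdan set}, if
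\[
\sup_{g\in Q}\norm{g\xi-\xi}\geq\eps\norm{\xi}
\]
for every vector $\xi$ in every representation without non-zero invariant vectors. The group has \emph{property (T)} if it has a compact Kazhdan set.
\end{definition}

\begin{proposition}\label{p:gap}
The pair $(\{a,b\},\sqrt{2-\sqrt3})$ is a Kazhdan pair for $G^\circ$.
\end{proposition}

\begin{proof}
Let $\Hs$ be a representation of $G^\circ$ without non-zero invariant vectors. By Corollary~\ref{c:circ}, a vector with finite orbit is invariant, so $\Hs_0=0$. As smooth vectors are dense, $\Hs=\bigoplus_{m\geq0}L_m$. Put
\[
E_i=\bigoplus_{m\equiv i}L_m\qquad(i=0,1,2,3).
\]
If $m,m'\not\equiv i$, then $f_iL_m\perp L_{m'}$: apply \eqref{e:levels} to $f_i$ and $L_m$ when $m'\leq m$, and to $f_i^{-1}$ and $L_{m'}$ otherwise. Thus $f_iE_i^\perp\subseteq E_i$. It follows that
\[
aE_1^\perp\subseteq f_0E_1\subseteq E_0,\qquad bE_3^\perp\subseteq f_2E_3\subseteq E_2 .
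\]

Let $\xi$ be a unit vector, and let $p_i$ be the squared norm of its component in $E_i$. As $\sum_ip_i=1$, we may assume by symmetry that $s=p_0+p_1\leq1/2$. The components of $\xi$ in $E_0$ and $E_0^\perp$ have norms $\sqrt{p_0}$ and $\sqrt{1-p_0}$. Since $E_0\supseteq aE_1^\perp$, those of $a\xi$ have norms at least $\sqrt{1-p_1}$ and at most $\sqrt{p_1}$, respectively. The triangle inequality in each component, followed by the Cauchy--Schwarz inequality, gives
\begin{align*}
\norm{a\xi-\xi}^2
&\geq\bigl(\sqrt{1-p_1}-\sqrt{p_0}\bigr)^2+\bigl(\sqrt{1-p_0}-\sqrt{p_1}\bigr)^2\\
&=2-2\bigl(\sqrt{p_0(1-p_1)}+\sqrt{p_1(1-p_0)}\bigr)\\
&\geq2-2\sqrt{s(2-s)}\;\geq\;2-\sqrt3 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:T}]
Proposition~\ref{p:gap} proves the assertions about $G^\circ$. Let $K$ be as in Lemma~\ref{l:compact}, and let $Q=K\cup\{a,b\}$. Take a unit vector $\xi$ in a representation of $G$ without non-zero invariant vectors, and put $\eps=\sup_{g\in Q}\norm{g\xi-\xi}$.

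Write $\xi=\xi'+\xi''$, where $\xi'$ is the projection of $\xi$ onto the space of $G^\circ$-invariant vectors. This space is $G$-invariant, so each element of $Q$ moves $\xi'$ and $\xi''$ by at most $\eps$. As $\sqrt{2-\sqrt3}>1/2$, Proposition~\ref{p:gap} gives $\norm{\xi''}\leq2\eps$. As $G\xi'=K\xi'$, fact (A) gives $\norm{\xi'}\leq\eps$. Hence $1\leq3\eps$, and $(Q,1/3)$ is a Kazhdan pair for $G$.
\end{proof}

\end{document}
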